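\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corloop}{Corollary \ref{c:loop}}
\newtheorem*{corcox}{Corollary \ref{c:cox}}
\newtheorem*{cormfd}{Corollary \ref{c:mfd}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb{Z}}

\title[Equations in loop braid groups]{Equations in loop braid groups and automorphism groups of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is no algorithm to decide whether a finite system of equations has a solution in the loop braid group on $n\geq5$ strands. The same holds for the automorphism group of any finitely generated free product with at least five factors, and for the outer automorphism group if there are at least six. We obtain these results by encoding the arithmetic of the integers in centralisers of partial conjugations. As an application, equations are undecidable in the mapping class group of every closed orientable 3-manifold with at least six prime summands.
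\end{abstract}

\maketitle

\section{Introduction}

The \emph{Diophantine problem} for a group $\Gamma$ asks for an algorithm that decides whether a finite system of equations with coefficients in $\Gamma$ has a solution in $\Gamma$. Such an algorithm exists for free groups \cite{Mak}, hyperbolic groups \cite{RS,DG} and right-angled Artin groups \cite{DM}. There is none for certain free nilpotent groups \cite{Rom}, and Gray and Levine have recently found a group $F_3\rtimes F_2$ with undecidable Diophantine problem \cite[Theorem 6.5]{GL}.

In this paper we study the problem for the \emph{loop braid group} $LB_n$, also called the welded braid group or the group of conjugating automorphisms. It consists of the automorphisms of the free group $F_n$ that send each element of a fixed basis to a conjugate of a basis element. It also describes motions of $n$ unknotted, unlinked, oriented circles in 3-space (see \cite{Bar,Dam,FRR}). Its pure subgroup is the McCool group $P\Sigma_n$ \cite{McC}, which is generated by the automorphisms that conjugate one basis element by another.

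These automorphisms make sense for any free product $G=A_1*\cdots*A_n$. A \emph{partial conjugation} conjugates one factor by an element of the subgroup generated by the other factors, and fixes that subgroup pointwise. We show that partial conjugations are enough to force undecidability, whatever the factors are and whichever other automorphisms are allowed.

\begin{maintheorem}
Let $G=A_1*\cdots*A_n$ be a free product of non-trivial finitely generated groups.
\begin{enumerate}
\item If $n\geq5$, the Diophantine problem is undecidable in every subgroup of $\Aut(G)$ that contains the inner automorphisms and the partial conjugations.
\item If $n\geq6$, the Diophantine problem is undecidable in every subgroup of $\Out(G)$ that contains the classes of the partial conjugations.
\end{enumerate}
\end{maintheorem}

The precise versions are Theorems \ref{t:aut} and \ref{t:out}. In each case one system of equations serves for all of these subgroups at once. Only one coefficient varies, and it runs over the powers of a single partial conjugation.

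It would not be enough to find a subgroup with undecidable Diophantine problem, since a system may acquire solutions in the larger group. For example, $F_2\times F_2$ has decidable Diophantine problem but contains finitely generated subgroups with unsolvable conjugacy problem \cite{Mil}. We therefore have to control all solutions of our equations in $\Aut(G)$ and $\Out(G)$.

The proof has two ingredients. The first is that an automorphism commuting with suitable partial conjugations has to respect the corresponding splitting of $G$. Lemmas \ref{l:twist} and \ref{l:lift} are elementary statements of this kind. They are analogues for free splittings of the description of centralisers of Dehn twists of free groups by Cohen--Lustig \cite{CL} and Rodenhausen--Wade \cite{RW}.

The second is a way to multiply. If a group maps to $\Z^2$, and an element with image $(k,1)$ generates its own centraliser, then this centraliser has image $\{(km,m):m\in\Z\}$. The use of commutation together with two counting functions goes back to B\"uchi and Senger \cite{BS} for word equations. It was developed for groups by Ciobanu and Garreta \cite{CG}; see also \cite{CGL}. In that work the counting conditions are extra constraints imposed on the solutions. Here the map to $\Z^2$ is given by restricting automorphisms to a free factor, and conditions on it can be written as equations.

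Section \ref{s:aut} deals with $\Aut(G)$, and Section \ref{s:out} adapts the argument to $\Out(G)$. In Section \ref{s:app} we deduce the following.

\begin{corloop}
If $n\geq5$, the Diophantine problem is undecidable in $LB_n$ and in each of its finite-index subgroups, including $P\Sigma_n$. If $n\geq 6$, it is undecidable in the upper triangular McCool group $P\Sigma_n^+$ and in each of its finite-index subgroups.
\end{corloop}

We write $W_n$ for the free product of $n$ groups of order two.

\begin{corcox}
The Diophantine problem is undecidable in $\Aut(W_n)$ for $n\geq5$, in $\Out(W_n)$ for $n\geq6$, and in the palindromic automorphism group of $F_n$ for $n\geq5$.
\end{corcox}

\begin{cormfd}
If $M$ is a closed orientable 3-manifold with at least six prime summands, then the Diophantine problem is undecidable in its mapping class group.
\end{cormfd}

Some lower bound on $n$ is needed, as $LB_2$ is virtually free and so has decidable Diophantine problem \cite{DG}. Our argument does not settle the problem for $LB_3$ or $LB_4$.

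\section{Background}\label{s:back}

Automorphisms act on the left, and $\ad_g$ is the inner automorphism $x\mapsto gxg^{-1}$. We refer to \cite{Ser} for groups acting on trees.

\subsection{Equations}

An equation over $\Gamma$ has the form $w=1$, where $w$ is a word in some unknowns, their inverses, and elements of $\Gamma$ called coefficients. In our systems the coefficients are given as words in a fixed finite subset of $\Gamma$. Our undecidability statements therefore make sense even if $\Gamma$ is not finitely generated.

We use the Davis--Putnam--Robinson--Matiyasevich theorem in the following form. It is obtained from the usual statement by introducing a new variable for each step in the evaluation of a polynomial.

\begin{theorem}[\cite{Mat}]\label{t:dprm}
Let $R\subseteq\Z$ be recursively enumerable. There is a finite set of conditions on integer variables $k_1,\ldots,k_r$, each of one of the forms
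\[k_i=1,\qquad k_i+k_j=k_l,\qquad k_ik_j=k_l,\]
such that $k\in R$ if and only if the conditions have a solution with $k_1=k$.
\end{theorem}

\subsection{Centralisers in free products}

We will use the following standard facts.
\begin{enumerate}[(F1)]
\item The centraliser of a non-trivial element of a free factor lies in that factor. Hence a subgroup containing non-trivial elements of two different factors of a free product has trivial centraliser.
\item Let $a_1\in A_1$ and $a_2\in A_2$ be non-trivial, and let $z=a_1a_2$. For $p\neq0$, the centraliser of $z^p$ in $A_1*\cdots*A_n$ is $\langle z\rangle$.
\end{enumerate}
For (F2), note that the centraliser lies in $A_1*A_2$ by (F1). It acts faithfully by translations on the axis of $z$ in the Bass--Serre tree of $A_1*A_2$, and $z$ has the least possible positive translation length.

\subsection{Twists of a free splitting}

Let $U*V$ be a free product of non-trivial groups. For $h\in U$, let $\tau_V(h)$ be the automorphism that fixes $U$ pointwise and sends each $v\in V$ to $h^{-1}vh$. The map $h\mapsto\tau_V(h)$ is an injective homomorphism.

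An element $g\notin U$ has a unique normal form
\[g=h_0v_1h_1\cdots v_rh_r\]
with $r\geq1$, $v_i\in V\smallsetminus\{1\}$, $h_i\in U$, and $h_i\neq1$ for $0<i<r$. We call $h_0,\ldots,h_r$ the \emph{$U$-syllables} of $g$, and $\ell(g)=h_r$ its \emph{tail}. The normal form of the image of $g$ under $\tau_V(h)$ is
\begin{equation}\label{e:nf}
(h_0h^{-1})\,v_1\,(hh_1h^{-1})\,v_2\cdots(hh_{r-1}h^{-1})\,v_r\,(hh_r).
\end{equation}
In particular, $\tau_V(h)$ multiplies tails on the left by $h$.

\begin{lemma}\label{l:twist}
Let $h\in U$ and $v\in V$ be non-trivial. The fixed subgroup of $\tau_V(h)$ is $U$. If $\psi\in\Aut(U*V)$ commutes with $\tau_V(h)$, then:
\begin{enumerate}
\item $\psi(U)=U$, and $\psi(h)=w^{-1}hw$ where $w=\ell(\psi(v))$;
\item if $\psi(h)=h$, every $U$-syllable of $\psi(v)$ commutes with $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The twist $\tau_V(h)$ changes the tail of every element outside $U$, so its fixed subgroup is $U$. It follows that $\psi(U)=U$, and so $\psi(v)\notin U$. Evaluating $\psi\tau_V(h)=\tau_V(h)\psi$ at $v$ gives
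\[\psi(h)^{-1}\psi(v)\psi(h)=\tau_V(h)(\psi(v)).\]
The tails of the two sides are $w\psi(h)$ and $hw$, which proves (1). Comparing all the $U$-syllables using \eqref{e:nf} proves (2).
\end{proof}

\subsection{The group of coefficients}\label{s:coef}

From now on $G=A_1*\cdots*A_n$, with each $A_i$ non-trivial and finitely generated. For $g$ in the subgroup generated by the factors other than $A_j$, we write $\alpha_j(g)$ for the partial conjugation $\tau_{A_j}(g)$.

\begin{definition}
A non-empty finite set $X_i\subseteq A_i\smallsetminus\{1\}$ is \emph{determining} if any two homomorphisms $A_i\to G$ that agree on $X_i$ are equal.
\end{definition}

A finite generating set not containing $1$ is determining. If $G$ is free and $A_i=\langle x_i\rangle$, then $\{x_i^N\}$ is determining for every $N\geq1$, because roots in $G$ are unique. We fix a determining set $X_i$ for each $i$, and define
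\[P=\langle\,\alpha_j(x): x\in X_i,\ 1\leq i<j\leq n\,\rangle\leq\Aut(G).\]

\section{Arithmetic in $\Aut(G)$}\label{s:aut}

Suppose that $n\geq5$. Let $B$ be either $A_5$ or $A_5*\cdots*A_n$, and set
\[C=A_1*A_2,\qquad H=C*A_3*A_4,\qquad E=H*B.\]
We work in $\Aut(E)$, and take tails with respect to $E=H*B$. Choose a non-trivial $b\in B$ and elements $a_i\in X_i$ for $1\leq i\leq4$. We define
\[z=a_1a_2,\qquad u=a_3a_1a_3\,a_4a_1a_4,\]
and
\[s=\alpha_3(z),\qquad t=\alpha_4(z),\qquad \beta(h)=\tau_B(h)\quad(h\in H).\]
The automorphisms $s$ and $t$ commute and have infinite order. They preserve $H$ and fix $B$ pointwise. Let $P_0\leq\Aut(E)$ be generated by $s$, $t$ and the $\beta(x)$ with $x\in X_1\cup\cdots\cup X_4$. Every element of $P_0$ fixes $C$ pointwise. Extending by the identity on any remaining factors, we may regard $P_0$ as a subgroup of $P$.

\subsection{Defining the integers}

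Let $K_3=C*A_4*B$ and $K_4=C*A_3*B$. We represent an integer $p$ by the pair $(s^p,t^p)$.

\begin{lemma}\label{l:int}
Suppose that $\sigma,\sigma',\rho\in\Aut(E)$ fix $K_3$, $K_4$ and $H$ pointwise, respectively, and satisfy
\begin{equation}\label{e:int}
\begin{aligned}
{}[\rho,\beta(z)]&=1,\\
[\sigma\rho,\beta(x)]&=1\quad\text{for }x\in X_3,\\
[\sigma'\rho,\beta(x)]&=1\quad\text{for }x\in X_4.
\end{aligned}
\end{equation}
Then $(\sigma,\sigma')=(s^p,t^p)$ for some $p\in\Z$. Conversely, for every $p\in\Z$ the triple $(s^p,t^p,\beta(z^p))$ satisfies these conditions.
\end{lemma}

\begin{proof}
By Lemma \ref{l:twist}(2) and (F2), every $H$-syllable of $\rho(b)$ is a power of $z$. Write $\ell(\rho(b))=z^p$. As $\sigma$ fixes $z$ and fixes $B$ pointwise, we have $\sigma\rho(b)=\rho(b)$. For $x\in X_3$, Lemma \ref{l:twist}(1) applied to $\sigma\rho$ now gives
\[\sigma(x)=\sigma\rho(x)=z^{-p}xz^p.\]
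Since $X_3$ is determining, $\sigma=s^p$. The same argument gives $\sigma'=t^p$, with the same value of $p$.

For the converse, let $x\in X_3$. The automorphisms $s^p\beta(z^p)\beta(x)$ and $\beta(x)s^p\beta(z^p)$ agree with $s^p$ on $H$, and both send each $v\in B$ to $z^{-p}x^{-1}vxz^p$. They are therefore equal. The equations for $X_4$ are checked in the same way, and the remaining conditions are clear.
\end{proof}

\subsection{A cyclic centraliser}

Let $L=H\rtimes\Z^2$, where the standard generators of $\Z^2$ act on $H$ as $s$ and $t$. We denote these generators by $s$ and $t$ as well.

\begin{lemma}\label{l:cyc}
For every $k\in\Z$, the element $us^kt$ generates its own centraliser in $L$.
\end{lemma}

\begin{proof}
Let $T$ be the Bass--Serre tree of $H=A_3*C*A_4$ with vertices the cosets $hC$, $hA_3$, $hA_4$, and with an edge of \emph{type $j$} from $hC$ to $hA_j$ for each $h\in H$ and $j\in\{3,4\}$. Edge stabilisers in $H$ are trivial. For $\theta=s^{p_3}t^{p_4}$ we have $\theta(C)=C$ and $\theta(A_j)=z^{-p_j}A_jz^{p_j}$. As $z\in C$, the formulas
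\[\theta\cdot hC=\theta(h)C,\qquad\theta\cdot hA_j=\theta(h)z^{-p_j}A_j\]
extend the action of $H$ to an action of $L$ on $T$ that preserves types.

We call an $H$-translate of the path $(A_j,\,C,\,a_1A_j)$ a \emph{$j$-corner}. We claim that if $hs^{p_3}t^{p_4}\in L$ fixes a $j$-corner pointwise, then $p_j=0$. Conjugation by $H$ does not change $(p_3,p_4)$, so we may assume that the corner is $(A_j,C,a_1A_j)$. Since the middle vertex is fixed, $h\in C$. Since the other two are fixed and $C\cap A_j=1$, we have
\[hz^{-p_j}=1,\qquad ha_1z^{-p_j}=a_1.\]
Thus $a_1$ commutes with $z^{p_j}$, and the claim follows from (F2).

Let $g=us^kt$ and $u'=a_3a_1a_3$. The geodesic $I$ from $C$ to $g\cdot C=uC$ has vertices
\[C,\ A_3,\ a_3C,\ a_3a_1A_3,\ u'C,\ u'A_4,\ u'a_4C,\ u'a_4a_1A_4,\ uC.\]
It contains a $3$-corner centred at $a_3C$ and a $4$-corner centred at $u'a_4C$. Its first edge has type $3$ and its last edge has type $4$. The translates $g^mI$ therefore fit together without backtracking, so $g$ is hyperbolic and its axis contains $I$.

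The centraliser of $g$ acts on this axis by translations. An element acting trivially fixes both corners, so lies in $H$ by the claim. As it fixes an edge, it is trivial. Hence the centraliser is infinite cyclic. The image $(k,1)$ of $g$ in $\Z^2$ is not a proper multiple, so $g$ is a generator.
\end{proof}

\subsection{Defining multiplication}

\begin{proposition}\label{p:mult}
Let $k,m,p\in\Z$. There is an automorphism $\nu\in\Aut(E)$ that fixes $H$ pointwise and satisfies
\begin{equation}\label{e:mult}
[\,\nu s^pt^m,\ \beta(u)s^kt\,]=1
\end{equation}
if and only if $p=km$. In that case $\nu$ may be chosen in $P_0$.
\end{proposition}

\begin{proof}
Write $\theta=s^pt^m$, $\eta=s^kt$ and $\phi=\beta(u)\eta$. If $p=km$, then $\phi^m$ agrees with $\eta^m=\theta$ on $H$. So $\nu=\phi^m\theta^{-1}\in P_0$ fixes $H$ pointwise and satisfies \eqref{e:mult}.

Conversely, suppose that $\nu$ fixes $H$ pointwise and satisfies \eqref{e:mult}. Then $\nu(b)\notin H$, so its tail $w=\ell(\nu(b))$ is defined. We evaluate both products at $b$. First,
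\[\nu\theta\phi(b)=\nu\theta(u^{-1}bu)=\theta(u)^{-1}\nu(b)\theta(u),\]
which has tail $w\theta(u)$. Second,
\[\phi\nu\theta(b)=\beta(u)\bigl(\eta(\nu(b))\bigr).\]
As $\eta$ preserves $H$ and fixes $B$ pointwise, $\eta(\nu(b))$ has tail $\eta(w)$. By \eqref{e:nf}, the tail of $\phi\nu\theta(b)$ is $u\eta(w)$. Hence
\[w\,\theta(u)=u\,\eta(w).\]
This says that the elements $ws^pt^m$ and $us^kt$ of $L$ commute. By Lemma \ref{l:cyc}, the vector $(p,m)$ is an integer multiple of $(k,1)$, so $p=km$.
\end{proof}

\subsection{The system of equations}

So far we have used equations together with the condition that an unknown fixes a given subgroup pointwise. This condition will be expressed differently in $\Aut(G)$ and in $\Out(G)$, so we record it separately.

\begin{definition}
A \emph{labelled system} is a finite system of equations with coefficients in $P_0$ in which each unknown is labelled by one of the subgroups $H$, $K_3$, $K_4$. A \emph{solution} is a solution of the equations in $\Aut(E)$ in which the value of each unknown fixes its label pointwise.
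\end{definition}

For a label $K$, let $X_K$ be the union of those $X_i$ with $A_i\leq K$. Every label contains $C$, and an automorphism that fixes each element of $X_K$ fixes $K$ pointwise.

\begin{proposition}\label{p:sys}
Let $R\subseteq\Z$ be recursively enumerable. There is a labelled system $\Sigma(y)$, with a parameter $y$, such that:
\begin{enumerate}
\item if $k\in R$, then $\Sigma(s^k)$ has a solution with values in $P_0$;
\item if $k\notin R$, then $\Sigma(s^k)$ has no solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the conditions on $k_1,\ldots,k_r$ given by Theorem \ref{t:dprm}. For each $i$ introduce unknowns $\sigma_i,\sigma_i',\rho_i$ with labels $K_3,K_4,H$, subject to the equations \eqref{e:int}. Add the equation $\sigma_1=y$, together with
\begin{align*}
\sigma_i&=s &&\text{for each condition }k_i=1,\\
\sigma_i\sigma_j&=\sigma_l &&\text{for each condition }k_i+k_j=k_l,\\
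[\,\nu\sigma_l\sigma_j',\ \beta(u)\sigma_it\,]&=1 &&\text{for each condition }k_ik_j=k_l.
\end{align*}
Each equation of the last kind has its own unknown $\nu$, with label $H$.

By Lemma \ref{l:int}, any solution of $\Sigma(s^k)$ has $(\sigma_i,\sigma_i')=(s^{k_i},t^{k_i})$ for some integers $k_i$. Since $s$ has infinite order, $k_1=k$ and the conditions of the first two kinds hold. Those of the third kind hold by Proposition \ref{p:mult}. Hence $k\in R$. Conversely, given an integer solution with $k_1=k$, Lemma \ref{l:int} and Proposition \ref{p:mult} provide values in $P_0$ for all the unknowns.
\end{proof}

\begin{theorem}\label{t:aut}
Let $n\geq5$, and let $P'\leq\Aut(G)$ be generated by $P$ and the $\ad_x$ with $x\in X_1\cup\cdots\cup X_n$. For every recursively enumerable $R\subseteq\Z$ there is a finite system of equations $\Sigma'(y)$ with coefficients in $P'$ such that, whenever $P'\leq\Gamma\leq\Aut(G)$,
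\[\Sigma'(s^k)\text{ has a solution in }\Gamma\iff k\in R.\]
In particular, every such $\Gamma$ has undecidable Diophantine problem.
\end{theorem}

\begin{proof}
Take $B=A_5*\cdots*A_n$, so that $E=G$. As $G$ has trivial centre, $\psi\in\Aut(G)$ commutes with $\ad_x$ if and only if $\psi(x)=x$. Thus $\psi$ fixes a label $K$ pointwise if and only if $[\psi,\ad_x]=1$ for all $x\in X_K$. Let $\Sigma'(y)$ be the system of Proposition \ref{p:sys} with each label replaced by these equations. If $k\in R$ then $\Sigma'(s^k)$ has a solution in $P_0\leq\Gamma$, and otherwise it has no solution in $\Aut(G)$. For the last assertion, take $R$ to be non-recursive.
\end{proof}

\section{Passing to $\Out(G)$}\label{s:out}

Inner automorphisms are of no use as coefficients in $\Out(G)$, so we replace them by twists of a further free factor. Suppose that $n\geq6$, take $B=A_5$, and write
\[G=E*D,\qquad E=A_1*\cdots*A_5,\qquad D=A_6*\cdots*A_n.\]
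For $x\in E$ we set
\[\delta(x)=\tau_D(x),\qquad\delta^*(x)=\ad_x\delta(x).\]
Thus $\delta^*(x)$ acts as $\ad_x$ on $E$ and fixes $D$ pointwise. If $x\in X_i$ with $i\leq 5$, then $\delta(x)=\alpha_6(x)\cdots\alpha_n(x)$ lies in $P$.

\subsection{Choosing representatives}

\begin{lemma}\label{l:lift}
Let $K$ be a label. Suppose that $\Psi\in\Out(G)$ commutes with the class of $\delta(x)$ for every $x\in X_K$. Then $\Psi$ has a representative that preserves $E$ and fixes $K$ pointwise.
\end{lemma}

\begin{proof}
Let $K_0=\langle X_K\rangle$. By (F1), both $K_0$ and $E$ have trivial centraliser in $G$. In particular $\delta(x)$ is inner only if $x=1$. So
\[\Lambda=\Inn(G)\,\delta(K_0)\leq\Aut(G)\]
is a semidirect product, with a projection to $K_0$. We call a subgroup of $\Lambda$ a \emph{section} if it projects isomorphically onto $K_0$.

Let $T$ be the Bass--Serre tree of $G=E*D$, and let $\epsilon$ be the edge joining the vertices $v_E$ and $v_D$ with stabilisers $E$ and $D$. The group $\Lambda$ acts on $T$ by
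\[\ad_g\cdot\, h\epsilon=gh\epsilon,\qquad\delta^*(x)\cdot h\epsilon=\delta^*(x)(h)\,\epsilon,\]
preserving the two types of vertex. The stabilisers of $v_E$, $v_D$ and $\epsilon$ in $\Lambda$ are
\[\ad(E)\,\delta(K_0),\qquad\ad(D)\,\delta^*(K_0),\qquad\delta^*(K_0).\]

No section fixes two edges at a vertex of type $E$. Indeed, after conjugating we may assume that the edges are $\epsilon$ and $e\epsilon$ with $1\neq e\in E$. The section is then $\delta^*(K_0)$. As $\delta^*(x)$ sends $e\epsilon$ to $xex^{-1}\epsilon$, the element $e$ would centralise $K_0$, which is impossible.

Let $\psi$ represent $\Psi$. By hypothesis $\psi\delta(x)\psi^{-1}\in\Inn(G)\delta(x)$ for all $x\in K_0$, so $S=\psi\delta(K_0)\psi^{-1}$ is a section. By Lemma \ref{l:twist}, the subgroup of $G$ fixed by $S$ is $\psi(E)$. In particular the actions of $S$ and $\psi(E)$ on $T$ commute.

If some element of $S$ were hyperbolic, then $\psi(E)$ would act on its axis by translations. This action would be faithful, as $G$ acts freely on edges, but $E$ is not cyclic. So every element of $S$ is elliptic. As $S$ is finitely generated, it fixes a non-empty subtree \cite[I.6.5]{Ser}. This subtree has at most one edge at each vertex of type $E$. Hence it is either a single vertex of type $E$, or it contains exactly one vertex of type $D$. It is preserved by $\psi(E)$, so in both cases $S$ and $\psi(E)$ have a common fixed vertex. Changing $\psi$ by an inner automorphism, we may assume that this vertex is $v_D$ or $v_E$.

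Suppose first that it is $v_D$, so that $\psi(E)\leq D$. For $x\in K_0$ we have $\psi\delta(x)\psi^{-1}=\ad_d\delta^*(x)$ for some $d\in D$. This automorphism fixes $\psi(E)$ pointwise, so $d$ centralises $\psi(E)$ and is trivial. Thus $S$ fixes all of $D$, and so $\psi(E)=D$. Now choose $x\in K_0\smallsetminus\{1\}$ and consider
\[\lambda=\psi\delta^*(x)\psi^{-1}=\ad_{\psi(x)}\delta^*(x)\in\Lambda.\]
It fixes $v_D$, and sends each edge $d'\epsilon$ at $v_D$ to the different edge $\psi(x)d'\epsilon$. So $v_D$ is its only fixed vertex. As an automorphism, $\lambda$ fixes $\psi(D)$ pointwise, so $\psi(D)$ commutes with $\lambda$ on $T$ and fixes $v_D$. This gives $\psi(D)\leq D=\psi(E)$, a contradiction.

Hence the vertex is $v_E$, and $\psi(E)\leq E$. For $x\in K_0$ we have $\psi\delta(x)\psi^{-1}=\ad_e\delta(x)$ for some $e\in E$. Again $e$ centralises $\psi(E)$, so $\psi$ commutes with $\delta(x)$. Fix a non-trivial $d\in D$. By Lemma \ref{l:twist}(1), $\psi(E)=E$ and $\psi(x)=w^{-1}xw$ for all $x\in K_0$, where $w\in E$ is the tail of $\psi(d)$ in $E*D$. The representative $\ad_w\psi$ preserves $E$ and fixes each element of $X_K$, so it fixes $K$ pointwise.
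\end{proof}

\subsection{The outer version of the system}

\begin{theorem}\label{t:out}
Let $n\geq6$. For every recursively enumerable $R\subseteq\Z$ there is a finite system of equations $\Sigma''(y)$ with coefficients in $P$ such that:
\begin{enumerate}
\item if $k\in R$, then $\Sigma''(s^k)$ has a solution in $P$;
\item if $k\notin R$, then the image of $\Sigma''(s^k)$ has no solution in $\Out(G)$.
\end{enumerate}
In particular, the Diophantine problem is undecidable in every subgroup of $\Aut(G)$ containing $P$, and in every subgroup of $\Out(G)$ containing the image of $P$.
\end{theorem}

\begin{proof}
Start with the system $\Sigma(y)$ of Proposition \ref{p:sys}. For each unknown $\psi$ with label $K$, replace the label by the equations
\[[\psi,\delta(x)]=1\qquad(x\in X_K).\]
An automorphism that preserves $E$ and fixes both $K$ and $D$ pointwise satisfies these equations. So a solution of $\Sigma(s^k)$ in $P_0$, extended by the identity on $D$, is a solution of $\Sigma''(s^k)$. This proves (1).

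Suppose that the image of $\Sigma''(s^k)$ has a solution in $\Out(G)$. By Lemma \ref{l:lift}, the value of each unknown has a representative that preserves $E$ and fixes its label pointwise. These representatives fix $C$ pointwise, as do the coefficients of $\Sigma(s^k)$. Substituting them into an equation $w=1$ of $\Sigma(s^k)$, we find that $w$ is an inner automorphism fixing $C$ pointwise. It is the identity by (F1). The restrictions of the representatives to $E$ therefore form a solution of the labelled system $\Sigma(s^k)$, and so $k\in R$. This proves (2). The last assertion follows by taking $R$ to be non-recursive.
\end{proof}

Taking each $X_i$ to be a generating set in Theorems \ref{t:aut} and \ref{t:out} proves the Main Theorem.

\section{Applications}\label{s:app}

\subsection{Loop braid groups}

Let $F_n$ have basis $x_1,\ldots,x_n$, and take $A_i=\langle x_i\rangle$. The group $LB_n$ contains the inner automorphisms and all the $\alpha_j(x_i)$ with $i\neq j$. The \emph{upper triangular McCool group} $P\Sigma_n^+$ is generated by the $\alpha_j(x_i)$ with $i<j$.

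\begin{corollary}\label{c:loop}
If $n\geq5$, the Diophantine problem is undecidable in $LB_n$ and in each of its finite-index subgroups, including $P\Sigma_n$. If $n\geq 6$, it is undecidable in the upper triangular McCool group $P\Sigma_n^+$ and in each of its finite-index subgroups.
\end{corollary}

\begin{proof}
Let $\Gamma$ be a finite-index subgroup of $LB_n$ or $P\Sigma_n^+$. Choose $N\geq1$ so that $\Gamma$ contains the $N$th power of every element of the ambient group, and use the determining sets $X_i=\{x_i^N\}$. We have $\alpha_j(x_i^N)=\alpha_j(x_i)^N$ and $\ad_{x_i^N}=(\ad_{x_i})^N$. So $P'\leq\Gamma$ in the first case and $P\leq\Gamma$ in the second. Apply Theorems \ref{t:aut} and \ref{t:out} respectively.
\end{proof}

\subsection{Coxeter groups and palindromic automorphisms}

For the remaining applications we need to allow a finite kernel.

\begin{lemma}\label{l:fin}
Let $\widetilde\Gamma\to\Gamma$ be a surjection with finite kernel $N$. If the Diophantine problem is undecidable in $\Gamma$, then it is undecidable in $\widetilde\Gamma$.
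\end{lemma}

\begin{proof}
Given equations $w_1=\cdots=w_r=1$ over $\Gamma$, lift their coefficients to obtain words $\widetilde w_i$ over $\widetilde\Gamma$. The original system has a solution if and only if one of the finitely many systems $\widetilde w_1=g_1,\ldots,\widetilde w_r=g_r$, with $g_i\in N$, has a solution in $\widetilde\Gamma$.
\end{proof}

The \emph{palindromic automorphism group} $\Pi A_n$ is the centraliser in $\Aut(F_n)$ of the involution $\iota$ that inverts each basis element.

\begin{corollary}\label{c:cox}
The Diophantine problem is undecidable in $\Aut(W_n)$ for $n\geq5$, in $\Out(W_n)$ for $n\geq6$, and in the palindromic automorphism group of $F_n$ for $n\geq5$.
\end{corollary}

\begin{proof}
The first two statements are cases of the Main Theorem. The group $F_n\rtimes\langle\iota\rangle$ is a copy of $W_{n+1}$, with factors generated by $\iota,\iota x_1,\ldots,\iota x_n$. In it $F_n$ is the subgroup of elements of even length, which is characteristic. Hence $\Pi A_n$ is isomorphic to the stabiliser of $\iota$ in $\Aut(W_{n+1})$. This stabiliser maps to $\Out(W_{n+1})$ with kernel $\langle\ad_\iota\rangle$, by (F1). Its image consists of the outer automorphisms that preserve the conjugacy class of $\iota$, so it contains the classes of all partial conjugations. Now apply the Main Theorem and Lemma \ref{l:fin}.
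\end{proof}

The Main Theorem applies in the same way to any right-angled Coxeter or Artin group whose defining graph has at least five components, or at least six in the case of outer automorphisms.

\subsection{Mapping class groups of 3-manifolds}

For a closed orientable 3-manifold $M$, let $\Mod(M)$ be the group of isotopy classes of orientation-preserving diffeomorphisms. The kernel of $\Mod(M)\to\Out(\pi_1M)$ is generated by twists about embedded 2-spheres, and is a finite elementary abelian 2-group (see \cite{McCu} and \cite[Section 2]{HW}).

\begin{corollary}\label{c:mfd}
If $M$ is a closed orientable 3-manifold with at least six prime summands, then the Diophantine problem is undecidable in its mapping class group.
\end{corollary}

\begin{proof}
Let $M=M_1\#\cdots\#M_n$ be the prime decomposition, in which no $M_i$ is a 3-sphere. Then $\pi_1M$ is the free product of the finitely generated groups $\pi_1M_i$, and these are non-trivial by the Poincar\'e conjecture. Sliding the summand $M_j$ around a loop in the connected sum of the others induces the partial conjugation of $\pi_1M_j$ by that loop \cite{McCu}. So the image of $\Mod(M)$ in $\Out(\pi_1M)$ has undecidable Diophantine problem by the Main Theorem. Lemma \ref{l:fin} completes the proof.
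\end{proof}

\end{document}
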